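# A short proof that two apartments of a masure meet in an enclosed set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hébert proved that the intersection of two apartments of a masure is a finite intersection of half-apartments and is fixed by an isomorphism between the two apartments. We give a short proof directly from Rousseau's axioms. The height of a retraction has an explicit supporting affine function at every point of every apartment. Comparing two such functions gives a third apartment that contains the intersection and shares a sector-germ with each of the given apartments. No earlier theorem on masures is used.

## 1. Introduction

Masures are the analogues of Bruhat–Tits buildings for Kac–Moody groups over valued fields. They were introduced by Gaussent and Rousseau [GR08] and axiomatized by Rousseau [R11]. We reprove the main theorem of [H22].

**Theorem 1** (Hébert). *Let $\mathcal I$ be a masure in the sense of [R11, Définition 2.1], associated with a root generating system whose simple roots and simple coroots are free families. Let $A$ and $B$ be two apartments. Then $A\cap B$ is enclosed, and there is an isomorphism of apartments $A\to B$ fixing $A\cap B$ pointwise.*

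"Enclosed" means a finite intersection of half-apartments, which are defined by real roots. No discreteness, thickness or group action is assumed.

### Previous results

Convexity of $A\cap B$ along preordered segments goes back to [GR08] and [R11]. In [H20], Hébert proved Theorem 1 in affine type, and in any type when $A\cap B$ contains a generic ray.

His general proof [H22] cuts an apartment into finitely many enclosed pieces and studies how retractions fold segments in general position. A density argument then gives convexity when $A\cap B$ has nonempty interior. Further arguments remove this hypothesis, construct the isomorphism, and pass from convex to enclosed. The proof relies on:

- the splitting of apartments from [H21];
- Propositions 2.9 and 5.4 of [R11];
- Propositions 3.7, 3.9, 3.14, 3.22, 3.26 and 5.17 and Theorem 5.1 of [H20].

The most recent treatment I know is [H26, Chapter 4]. It uses an extension of the theory of Hecke paths to arbitrary segments. For the masures of split Kac–Moody groups, [H26] also deduces the case of non-free coroots from the free case, and proves that all filters have "good fixators".

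### What is new

The contribution of this paper is the proof. We obtain the following statement directly.

**Theorem 2.** *Let $A$ and $B$ be two apartments of $\mathcal I$, and let $\mathfrak q$ be a sector-germ of $A$. There is an apartment $E$ that contains $\mathfrak q$, a sector-germ of $B$, and all of $A\cap B$.*

This is a geometric counterpart, for abstract masures, of the decomposition of fixators in [H26]. Since $A\cap B=(A\cap E)\cap(E\cap B)$, it reduces Theorem 1 to apartments sharing a sector-germ.

The proof only retracts preordered segments. It needs no splitting of apartments, no gluing of half-apartments, no folding conditions for Hecke paths, and no case distinction on the dimension of $A\cap B$.

The body of [H22] uses a list of axioms equivalent to Rousseau's by [H20, Theorem 5.1]. In that list, the case of a common sector-germ is part of an axiom. So, from the starting point of [H22], our proof ends with Section 4. Section 5 proves that case too, which makes the argument independent of [H20].

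### Ideas taken from elsewhere

Comparing the retractions from two opposite sector-germs is an idea used by Hébert [H17, H20, H22]. Lemma 3 is the elementary first step of the theory of Hecke paths [GR08]. Proposition 5 is essentially known; compare [H17] and [H20, Proposition 3.7].

Proposition 6 is modelled on two classical facts. An apartment of a spherical building contains a chamber opposite any given chamber. Two sectors of a Euclidean building that are opposite at their base point lie in a common apartment [P00]. All the statements about masures that we need are proved below.

## 2. Setting

### 2.1. The model apartment

Let $\mathbb A$ be the finite-dimensional real vector space of the root generating system. We write $\alpha_i$, $\alpha_i^\vee$ and $r_i$ for the simple roots, coroots and reflections. Let $W^v=\langle r_i\rangle$, with length function $|w|$. Let $\Phi$ be the set of real roots and $\Delta$ the set of all roots.

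Put $C=\{u:\alpha_i(u)>0\text{ for all }i\}$. The *chambers* are the cones $\pm wC$ with $w\in W^v$. The *Tits cone* is $\mathcal T=\bigcup_w w\overline C$, and $\mathcal T^\circ$ is its interior. We use the following standard facts ([K90, Chapters 3 and 5], [R11, §§1.1–1.3]).

- $\mathcal T$ is a convex cone. The closed chambers containing a point of $\mathcal T^\circ$ cover a neighbourhood of that point.
- The stabilizer in $W^v$ of $u\in\overline C$ is generated by the $r_i$ that fix $u$.
- $|wr_i|<|w|$ if and only if the root $w\alpha_i$ is negative.
- Each root has constant sign on each chamber. Imaginary roots vanish nowhere on $\mathcal T^\circ$.

Fix a vector $v\in C$ with $\alpha_i(v)=1$ for all $i$. Fix a linear form $\operatorname{ht}$ on $\mathbb A$ with $\operatorname{ht}(\alpha_i^\vee)\ge 1$ for all $i$. The existence of $\operatorname{ht}$ is our only use of the freeness of the coroots. We have

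$$\operatorname{ht}(wv)\le \operatorname{ht}(v)-|w|\qquad(w\in W^v).\tag{1}$$

This follows by induction on $|w|$. If $|r_iw|>|w|$, then $w^{-1}\alpha_i$ is a positive root, so
$$\operatorname{ht}(wv)-\operatorname{ht}(r_iwv)=(w^{-1}\alpha_i)(v)\operatorname{ht}(\alpha_i^\vee)\ge1.$$

The affine Weyl group $W$ is the semidirect product of $W^v$ and a group of translations. It preserves a given family of hyperplanes, the *walls*. Each wall has direction $\ker\alpha$ for some $\alpha\in\Phi$, and there are infinitely many walls in each such direction. A *half-apartment* is a closed half-space bounded by a wall. Both $\mathbb A$ and $\emptyset$ are enclosed.

A *sector* is a set $x+C'$ with $C'$ a chamber. Its *germ* is the filter generated by its translates. The germs of $\pm C$ are denoted by $\pm\infty$. A set *contains* a filter if it contains a member of that filter.

### 2.2. The axioms

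A masure $\mathcal I$ is covered by subsets called apartments. Each apartment $A$ has a set of bijections $\mathbb A\to A$, its *charts*, which form one orbit under precomposition by $W$. An *isomorphism* of apartments is a bijection taking charts to charts. "Fixing" always means fixing pointwise.

Call a subset of $\mathbb A$ *root-convex* if it has the form

$$\bigcap_{\alpha\in\Delta}\{\alpha+k_\alpha\ge0\},\qquad k_\alpha\in\mathbb R\cup\{+\infty\},\tag{2}$$

where $\{\alpha+k_\alpha=0\}$ is a wall whenever $\alpha$ is real and $k_\alpha$ is finite. The *enclosure* $\operatorname{cl}(X)$ is the filter generated by the root-convex sets containing $X$.

The *face* $F(x,F^v)$ is the filter generated by the intersections as in (2), with strict inequalities also allowed, that contain a neighbourhood of $x$ in $x+F^v$. We only need the cases where $F^v$ is a chamber or $F^v=V_0:=\bigcap_i\ker\alpha_i$. Charts transport these notions to all apartments.

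We use only the following special cases of Rousseau's axioms, which are reproduced in full in [H20, §2.2]. Sector-germs are particular germs of splayed chimneys, and we need no other chimneys.

- **(MA2)** Let $X$ be a point of an apartment $A$, or the germ at $x$ of an interval $]x,x+u]$ of $A$ with $u\in\pm\mathcal T$. If an apartment $B$ contains $X$, then some isomorphism $A\to B$ fixes $\operatorname{cl}_A(X)$.
- **(MA3)** A sector-germ and a face, or two sector-germs, lie in a common apartment.
- **(MA4)** If an apartment $B$ contains a sector-germ $\mathfrak q$ and a face $F$ of $A$, then some isomorphism $A\to B$ fixes $\operatorname{cl}_A(\mathfrak q\cup F)$.

Replacing $\alpha_i,\alpha_i^\vee,v,\operatorname{ht}$ by their negatives preserves all the hypotheses and exchanges $+\infty$ with $-\infty$. We call this *symmetry*.

We record two direct consequences of the axioms.

**(P1)** *Suppose that $B$ contains a sector-germ $\mathfrak q$ of $A$. Then a unique isomorphism $A\to B$ fixes $A\cap B$. For each $x\in A\cap B$, the closed sector of $A$ based at $x$ in the direction of $\mathfrak q$ lies in $B$.*

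Indeed, let $x\in A\cap B$. By (MA2), $B$ contains $\operatorname{cl}_A(\{x\})$, hence the face $F(x,V_0)$. By (MA4), an isomorphism $\phi_x:A\to B$ fixes a closed convex set containing $x$ and $\mathfrak q$. This set contains the closed sector in question. Any two of the affine maps $\phi_x$ agree on a sector, so they are equal. Uniqueness follows in the same way.

**(P2)** *Let $S$ be a closed sector based at $x$ in an apartment $B$, and let $\mathfrak q$ be any sector-germ. There are an apartment $E$ containing $\mathfrak q$ and an isomorphism $B\to E$ fixing a neighbourhood of $x$ in $S$.*

Indeed, write $S=x+\overline{C'}$ and take $u\in C'$. By (MA3), some apartment $E$ contains $\mathfrak q$ and $F(x,C')$, hence the germ of $]x,x+u]$. By (MA2), an isomorphism $B\to E$ fixes a root-convex set containing $[x,x+\varepsilon u]$ for some $\varepsilon>0$. Every root has constant sign on $C'$, so this set contains
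$$(x+\overline{C'})\cap(x+\varepsilon u-\overline{C'}),$$
which is a neighbourhood of $x$ in $S$.

### 2.3. Retractions

Let $f:\mathbb A\to A$ be a chart and let $\mathfrak q=f(\pm\infty)$. By (P2), the apartments $E$ containing $\mathfrak q$ cover $\mathcal I$. For each of them, let $\phi_E:E\to A$ be the isomorphism given by (P1).

These maps agree on overlaps. Indeed, if $\psi:E\to E'$ is given by (P1), then $\phi_{E'}\psi$ and $\phi_E$ agree on a sector, so they are equal. The maps $f^{-1}\phi_E$ therefore define the *retraction with centre $\mathfrak q$*,
$$\rho_f^\pm:\mathcal I\to\mathbb A .$$
It equals $f^{-1}$ on $A$. We put
$$h_f^\pm=\operatorname{ht}\circ\rho_f^\pm .$$
Up to sign, these are analogues of Busemann functions. The construction and (P1) give the following two properties.

**(R1)** If an apartment $E$ contains $f(\pm\infty)$, then $\rho_f^\pm|_E$ is the inverse of a chart $g$ of $E$. Moreover, $g(\pm\infty)=f(\pm\infty)$ and $\rho_g^\pm=\rho_f^\pm$.

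**(R2)** Let $E$ and $E'$ be apartments containing $f(-\infty)$, and let $y\in E\cap E'$. If $z\in E$ and $\rho_f^-(z)=\rho_f^-(y)-tv$ with $t\ge0$, then $z\in E'$.

## 3. Supporting affine functions

**Lemma 3.** *Let $\rho$ be a retraction with centre $\mathfrak q$. Let $\gamma(t)=e(a+tu)$ for $t\in[0,s]$, where $e$ is a chart, $a\in\mathbb A$ and $u\in\mathcal T$. Then $[0,s]$ can be cut into finitely many closed intervals, on each of which $\gamma$ stays in an apartment containing $\mathfrak q$ and $\rho\gamma$ is affine with velocity in $W^vu$. In particular,*
$$\rho(\gamma(s))-\rho(\gamma(0))\in s\cdot\operatorname{conv}(W^vu).$$

*Proof.* Each of $u$ and $-u$ lies in a closed chamber. By (P2) and (R1), the required properties hold on a small closed interval on either side of any $t$. Conclude by compactness. ∎

**Lemma 4.** *In Lemma 3, take $\rho=\rho_f^-$ and $u=v$. Then*
$$h_f^-(\gamma(s))-h_f^-(\gamma(0))\le s\operatorname{ht}(v).$$
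*If equality holds, then every apartment containing $f(-\infty)$ and $\gamma(s)$ contains $\gamma([0,s])$.*

*Proof.* The inequality follows from (1), and equality forces every velocity to be $v$. In that case, apply (R2) to the successive intervals, starting from the last. ∎

**Proposition 5.** *For every chart $f:\mathbb A\to A$, we have $h_f^+\le h_f^-$ on $\mathcal I$, with equality exactly on $A$.*

*Proof.* On $A$, both functions equal $\operatorname{ht}\circ f^{-1}$.

Let $x\in\mathcal I$, and choose an apartment $B$ containing $x$ and $f(+\infty)$. Let $e$ be the chart inverse to $\rho_f^+|_B$, and put $\gamma(t)=e(e^{-1}(x)+tv)$. For large $s$ we have $\gamma(s)\in A$. Hence, by Lemma 4,
$$h_f^+(x)+s\operatorname{ht}(v)=h_f^+(\gamma(s))=h_f^-(\gamma(s))\le h_f^-(x)+s\operatorname{ht}(v).$$
If equality holds, Lemma 4 gives $x\in A$. ∎

**Proposition 6.** *Let $f$ be a chart, $B$ an apartment, and $x\in B$. There is a chart $g$ such that $g(-\infty)=f(-\infty)$, $\rho_g^-=\rho_f^-$, the apartment $g(\mathbb A)$ contains $x$, and $g(+\infty)$ is a sector-germ of $B$.*

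*Proof.* Write $\rho=\rho_f^-$ and $\mathfrak q=f(-\infty)$. For a chart $e$ of $B$, put $e_x(u)=e(e^{-1}(x)+u)$. We look for a ray of $B$, issuing from $x$, that runs straight away from $\mathfrak q$.

*Step 1: choosing the direction.* By (P2) and (R1), for each chart $e$ of $B$ there are an apartment $E_e$ containing $\mathfrak q$ and an element $w_e\in W^v$ such that

$$e_x(u)\in E_e\quad\text{and}\quad\rho(e_x(u))=\rho(x)+w_eu\qquad\text{for all small }u\in\overline C.\tag{3}$$

Choose $e$ so that $w=w_e$ has minimal length. We claim that $w=1$.

Suppose not, and choose $i$ with $|wr_i|<|w|$. Put $e'=e\circ r_i$, so that $e'_x=e_x\circ r_i$. Take a small $u$ with $\alpha_i(u)=0$ and $\alpha_j(u)>0$ for $j\ne i$. Then
$$y:=e_x(u)=e'_x(u)\in E_e\cap E_{e'},$$
and (3) gives $w_{e'}u=wu$. Thus $w_{e'}\in\{w,wr_i\}$, and minimality forces $w_{e'}=w$.

Since $\alpha_i(w^{-1}v)=(w\alpha_i)(v)<0$, the vector $u'=u-\eta\,w^{-1}v$ lies in $C$ for small $\eta>0$. The points $z=e_x(u')\in E_e$ and $z'=e'_x(u')\in E_{e'}$ are therefore distinct. By (3),
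$$\rho(z)=\rho(z')=\rho(y)-\eta v .$$
By (R2), $z\in E_{e'}$. This contradicts the injectivity of $\rho$ on $E_{e'}$. Hence $w_e=1$.

*Step 2: the ray never folds.* Put $\gamma(t)=e_x(tv)$ for $t\ge0$. By Step 1, $\rho\gamma$ has velocity $v$ near $0$. We claim that it has velocity $v$ everywhere.

Otherwise, Lemma 3 gives $0<\varepsilon\le s$ and $w\in W^v\setminus\{1\}$ such that:

- $\rho\gamma$ has velocity $v$ on $[0,s]$ and velocity $wv$ on $[s,s+\varepsilon]$;
- $\gamma([s,s+\varepsilon])$ lies in an apartment $E'$ containing $\mathfrak q$.

By Lemma 4, $E'$ also contains $\gamma(s-\varepsilon)$. In the chart of $E'$ inverse to $\rho|_{E'}$, the vector from $\gamma(s-\varepsilon)$ to $\gamma(s+\varepsilon)$ is $\varepsilon(v+wv)$, which lies in $\mathcal T$.

Apply Lemma 3 to the segment of $E'$ joining these two points and to the retraction $\rho_e^-$. This retraction equals $e^{-1}$ on $B$, so
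$$2v\in\operatorname{conv}\{w'v+w'wv: w'\in W^v\}.$$
But $w'$ and $w'w$ are never both trivial. By (1), every vector $w'v+w'wv$ has height less than $2\operatorname{ht}(v)$. This is a contradiction.

*Step 3: the apartment.* By (MA3), some apartment $E$ contains $\mathfrak q$ and $e(+\infty)$. It contains $\gamma(t)$ for large $t$, so it contains $x$ by Step 2 and Lemma 4. Let $g$ be the chart inverse to $\rho|_E$. By (R1), $g(-\infty)=\mathfrak q$ and $\rho_g^-=\rho$.

Let $\phi:B\to E$ be given by (P1). For large $t$, the element $g^{-1}\phi e$ of $W$ sends $e^{-1}(x)+tv$ to $\rho(x)+tv$. Its linear part fixes $v\in C$, so it is a translation. Hence $g(+\infty)=\phi(e(+\infty))=e(+\infty)$. ∎

**Corollary 7.** *Let $f$ be a chart, $B$ an apartment, and $x\in B$. There are an affine function $\ell$ on $B$ and an apartment $E$ such that:*

1. *$E$ contains $x$, $f(-\infty)$ and a sector-germ of $B$;*
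2. *$\ell\le h_f^-$ on $B$, with equality exactly on $B\cap E$, and in particular at $x$;*
3. *$\ell=\operatorname{ht}\circ e^{-1}$ for some chart $e$ of $B$.*

*Proof.* Take $g$ as in Proposition 6, and put $E=g(\mathbb A)$ and $\ell=h_g^+|_B$. Since $B$ contains $g(+\infty)$, (R1) gives assertion 3. Since $h_g^-=h_f^-$, Proposition 5 applied to $g$ gives assertion 2. ∎

Thus $h_f^-$ is convex on every apartment. By symmetry, $h_f^+$ is concave on every apartment.

## 4. Proofs of the theorems

**Proof of Theorem 2.** Put $\Omega=A\cap B$. If $\Omega$ is empty, apply (MA3). Otherwise, by symmetry, we may assume that $\mathfrak q=f(-\infty)$ for a chart $f$ of $A$.

Choose $x$ in the relative interior of the convex hull of $\Omega$ in $B$. Take $\ell$ and $E$ as in Corollary 7. By symmetry, there is also an affine function $m$ on $B$ such that $m\ge h_f^+$ on $B$ and $m(x)=h_f^+(x)$.

By Proposition 5,

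$$\ell\le h_f^-=h_f^+\le m\quad\text{on }\Omega,\tag{4}$$

whereas
$$\ell(x)=h_f^-(x)\ge h_f^+(x)=m(x).$$

So the affine function $m-\ell$ is nonnegative on the convex hull of $\Omega$ and nonpositive at a point of its relative interior. It therefore vanishes on that convex hull. By (4), $\ell=h_f^-$ on $\Omega$. By Corollary 7, this means that $\Omega\subset E$. ∎

**Proof of Theorem 1.** Take $E$ as in Theorem 2. By (P1), there are isomorphisms $A\to E$ and $E\to B$ fixing $A\cap E$ and $E\cap B$ respectively. Both of them, and hence their composite, fix
$$A\cap B=(A\cap E)\cap(E\cap B).$$

Each set in parentheses is the intersection of two apartments sharing a sector-germ. It is enclosed in $E$ by Proposition 8 below (or, in the framework of [H22], by axiom (MA ii)). Hence $A\cap B$ is enclosed in $E$. The two isomorphisms show that it is also enclosed in $A$ and in $B$. ∎

## 5. Apartments sharing a sector-germ

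The following statement is known from [H20]. We deduce it from Section 3.

**Proposition 8.** *If $A$ and $B$ share a sector-germ, then $\Omega=A\cap B$ is enclosed.*

*Proof.* By symmetry, we may assume that the common germ is $f(+\infty)$ for a chart $f$ of $A$. Identify $B$ with $\mathbb A$ by $\rho_f^+|_B$, and put $h=h_f^-|_B$. By Proposition 5, $\Omega=\{h\le\operatorname{ht}\}$.

For $x\in B$, let $\ell_x$ be the affine function given by Corollary 7. Its linear part is $\operatorname{ht}\circ w_x$ for some $w_x\in W^v$. Since $h=\max_x\ell_x$, we have

$$\Omega=\bigcap_{x\in B}\{\ell_x\le\operatorname{ht}\}.\tag{5}$$

*There are only finitely many functions $\ell_x$.* By (MA3), some apartment contains $f(-\infty)$ and the germ of the sector $-C$ of $B$. By (P1) and (R1), $h$ is then affine on a translate of $-C$. So $t\mapsto h(-tv)$ is affine for large $t$, say with slope $K$.

The inequality $\ell_x\le h$ gives $-\operatorname{ht}(w_xv)\le K$. By (1),
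$$|w_x|\le\operatorname{ht}(v)+K.$$
Hence only finitely many linear parts occur. Two functions $\ell_x$ with the same linear part are equal, since each lies below $h$ and touches it.

Thus $\Omega$ is a convex polyhedron. It contains a sector, so it has nonempty interior. It remains to show that the hyperplane $H$ spanned by any facet (codimension-one face) of $\Omega$ is a wall.

*The direction of $H$ meets $\mathcal T^\circ$.* By (5), this direction is $\ker\lambda$, where $\lambda=\operatorname{ht}-\operatorname{ht}\circ w$ for some $w\ne1$. By (1), $\lambda(v)>0>\lambda(w^{-1}v)$. Since $\mathcal T^\circ$ is convex, $\ker\lambda\cap\mathcal T^\circ$ is a nonempty open subset of $\ker\lambda$.

As $\Phi$ is countable, we can choose $u$ in this subset so that every real root vanishing at $u$ has kernel $\ker\lambda$. No imaginary root vanishes at $u$. So at most two roots vanish at $u$.

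*The hyperplane $H$ is a wall.* Take $y$ in the relative interior of the facet. Apply (MA2) to the germ of $]y,y+u]$ in $B$, or to the point $y$ if $u=0$. We obtain $\varepsilon>0$ and a root-convex set with
$$[y,y+2\varepsilon u]\subset\bigcap_{\alpha\in\Delta}\{\alpha+k_\alpha\ge0\}\subset\Omega .$$
The point $z=y+\varepsilon u\in H$ satisfies $\alpha(z)+k_\alpha\ge\varepsilon|\alpha(u)|$ for every root $\alpha$.

Choose a neighbourhood $U=-U$ of $0$ such that $u+U$ is covered by closed chambers containing $u$. If $\alpha(u)\ne0$, then $\alpha$ does not change sign on $u+U$, so $|\alpha|\le|\alpha(u)|$ on $U$. Therefore
$$z+\varepsilon U\subset\{\alpha+k_\alpha\ge0\}\qquad\text{whenever }\alpha(u)\ne0 .$$

But $z$ is not interior to $\Omega$, because $\Omega$ lies on one side of $H$. So one of the at most two remaining roots satisfies $\alpha(z)+k_\alpha=0$. This root is real and has kernel $\ker\lambda$. Hence $H=\{\alpha+k_\alpha=0\}$ is a wall.

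So $\Omega$ is enclosed in $B$, and also in $A$ by (P1). ∎

## References

- **[GR08]** S. Gaussent and G. Rousseau, *Kac–Moody groups, hovels and Littelmann paths*, Ann. Inst. Fourier 58 (2008), 2605–2657.
- **[H17]** A. Hébert, *Gindikin–Karpelevich finiteness for Kac–Moody groups over local fields*, Int. Math. Res. Not. (2017); arXiv:1512.07556.
- **[H20]** A. Hébert, *A new axiomatics for masures*, Canad. J. Math. 72 (2020), 732–773; arXiv:1710.09272.
- **[H21]** A. Hébert, *Distances on a masure*, Transform. Groups (2021); arXiv:1611.06105.
- **[H22]** A. Hébert, *A new axiomatics for masures II*, Adv. Geom. 22 (2022); arXiv:2101.05485.
- **[H26]** A. Hébert, *Masures associated with split Kac–Moody groups over valued fields*, arXiv:2604.15943 (2026).
- **[K90]** V. G. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.
- **[P00]** A. Parreau, *Immeubles affines: construction par les normes et étude des isométries*, in Contemp. Math. 262, Amer. Math. Soc., 2000.
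- **[R11]** G. Rousseau, *Masures affines*, Pure Appl. Math. Q. 7 (2011), 859–921; arXiv:0810.4241.
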